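# Embedding Trees in Expanders in Quasi-Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the problem of finding a prescribed tree in an expanding graph. Friedman and Pippenger proved in 1987 that if every set $X$ of at most $2n-2$ vertices of a graph $G$ has at least $(d+1)|X|$ neighbours, then $G$ contains every $n$-vertex tree of maximum degree at most $d$. Their proof takes exponential time, and the known efficient versions assume that the expansion survives the deletion of many edges. For any fixed $d$, we give a deterministic algorithm with running time $2^{(\log n)^{O(1)}}|G|^{O(1)}$ that finds either a copy of the given tree or a set violating the original hypothesis. We also give a polynomial-time algorithm for graphs in which sets of size $O(n^{1+\epsilon})$ expand by a factor $C_\epsilon d$. As an application, we find a red bounded-degree tree or a blue $K_{n,n}$ in any two-coloured complete graph of linear order in quasi-polynomial time.

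## 1. Introduction

Let $G$ be a nonempty graph with $|G|$ vertices. For $X\subseteq V(G)$, let $\Gamma(X)$ be the set of vertices that have a neighbour in $X$. We call $G$ an *$(n,d)$-expander* if $|\Gamma(X)|\ge(d+1)|X|$ whenever $|X|\le 2n-2$. A classical theorem of Friedman and Pippenger [12] says that such graphs contain all small trees.

**Theorem 1.1.** *Every $(n,d)$-expander contains every tree with at most $n$ vertices and maximum degree at most $d$.*

This theorem implies that bounded-degree trees have linear size-Ramsey numbers. Its method was extended by Haxell [16], and is an ingredient in the work of Montgomery [17] on spanning trees in random graphs and in the proof that expanders are Hamiltonian [9].

The proof adds one leaf at a time while preserving a Hall-type inequality for every set of at most $2n-2$ vertices. No efficient way to check these inequalities is known. Dellamonica and Kohayakawa [7] took up the problem of finding the tree efficiently, and solved it for dense subgraphs of spectral expanders using an online matching algorithm of Aggarwal et al. [1]. The method was developed further by Draganić, Krivelevich and Nenadov [8], Draganić and Nenadov [10], and Girão and Hurley [13].

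All of these algorithms assume a form of edge expansion. In [8], for example, small sets must still expand after more than half of the edges at each of their vertices are deleted. This does not follow from vertex expansion: it is destroyed by adding disjoint cliques of large constant size to a bounded-degree expander. For the related matching game, Bauwens and Zimand [5] need only vertex expansion, but may use a vertex logarithmically many times. Under the hypothesis of Theorem 1.1 itself, the best running time that we know of is $2^{O(n)}|G|^{O(1)}$, by colour coding [2], which does not use expansion at all.

Our main theorem makes Theorem 1.1 algorithmic with no change in its hypothesis.

**Theorem 1.2.** *There is a deterministic algorithm that takes an integer $d\ge2$, a nonempty graph $G$, and a tree $T$ with $n\ge 2$ vertices and maximum degree at most $d$, runs in time*
$$2^{(d\log n)^{O(\log d)}}\,|G|^{O(1)},$$
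*and finds either*

- *a copy of $T$ in $G$, or*
- *a set $X\subseteq V(G)$ with $|X|\le 2n-2$ and $|\Gamma(X)|<(d+1)|X|$.*

For fixed $d$ the running time is quasi-polynomial in $n$ and polynomial in $|G|$. We do not obtain polynomial time under the exact hypothesis. We do obtain it under a somewhat stronger hypothesis that still involves only vertex expansion.

**Theorem 1.3.** *For every $\epsilon>0$ there are a constant $C$ and a deterministic polynomial-time algorithm that takes $d,G,T$ as above and finds either*

- *a copy of $T$ in $G$, or*
- *a set $X\subseteq V(G)$ with $|X|\le Cd^3n^{1+\epsilon}$ and $|\Gamma(X)|<Cd|X|$.*

The algorithm of Theorem 1.2 works as follows. A partial embedding can get stuck in a set that has too few unused neighbours. We do not search for such sets, but record one whenever a matching computation fails. By expansion, the sets recorded by the main loop contain at most $n/2$ vertices in total. The difficulty is that a set may be discovered long after the choices that created it. Backtracking over $L$ steps can cost $(2n)^L$ time, so we can afford only polylogarithmically many steps.

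Before committing to a step, we therefore compute a family of extensions of the current embedding with the following property: for *every* set of at most $n/2$ vertices, some member of the family leaves that set along every unfinished branch of $T$. No later discovery can then force us to undo the step. The main work is to build this family with polylogarithmic backtracking depth.

Nearly tight sets are the central objects in [12], and reserving neighbours for endangered vertices goes back to [1]. Growing a search structure until it yields either progress or a violated Hall-type condition is the approach of Annamalai [3] and of Graf and Haxell [14]. Bamas and Rohwedder [4] use a recursive local search for a related problem on arborescences. The proof of Theorem 1.3 combines an auction in the style of Bertsekas [6] (see also [15]) with a potential in the style of Erdős and Selfridge [11].

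Section 2 contains definitions, and Section 3 describes the algorithm. We prove its correctness in Sections 4–6 and bound its running time in Section 7. Section 8 proves Theorem 1.3. Section 9 gives the application, and Section 10 lists open problems.

## 2. Definitions and Preliminary Results

Write $V=V(G)$ and $N[Y]=Y\cup\Gamma(Y)$. If $n<100$, Theorem 1.2 follows from Theorem 1.1 by exhaustive search. Until the end of Section 7 we assume that $n\ge100$ and

$$|N[Y]|\ge(d+1)|Y|\qquad\text{whenever }|Y|\le2n-2. \tag{E}$$

We apply (E) only to sets that the algorithm computes. The algorithm tests each of them, and stops with the second outcome if (E) fails.

The vertices of $T$ are called *nodes*. Root $T$ at a leaf, so that every node has at most $d-1$ children. From now on, a leaf of a rooted tree is a vertex without children, and every vertex is its own ancestor and descendant. Let $T_t$ be the subtree of descendants of $t$. The *heavy path* $Q_t$ starts at $t$ and repeatedly moves to a child with the largest subtree, breaking ties in a fixed way, until it reaches a leaf. A descendant $s$ of $t$ outside $Q_t$ satisfies $|T_s|\le|T_t|/2$.

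**Definition 2.1.** A *partial embedding* $\varphi$ is an embedding in $G$ of a subtree of $T$ that contains the root, and contains all or none of the children of each node. A node of $\operatorname{dom}\varphi$ is *open* if it has children and they are not in $\operatorname{dom}\varphi$.

There are at most $n/2$ open nodes. Put $\gamma=1/20$.

**Definition 2.2.** A *frame* is a pair $(X,W)$ of vertex sets with $N[X]\subseteq W$ and $|X|\le2n-2$. Its *excess* is $\operatorname{ex}(X,W)=|W|-(d+\gamma)|X|$. A *$\lambda$-obstruction* for the frame is a set $Y\subseteq V\setminus X$ with
$$|X\cup Y|\le2n-2\qquad\text{and}\qquad|N[Y]\setminus W|<\lambda|Y|.$$
An *obstruction* is a $(d+\gamma)$-obstruction. To *absorb* $Y$ is to replace $(X,W)$ by $(X\cup Y,\,W\cup N[Y])$.

Obstructions are nonempty, and absorbing one does not increase the excess. By (E), every frame has $(d+1)|X|\le|W|$, and hence

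$$|X|\le \frac{\operatorname{ex}(X,W)}{1-\gamma}. \tag{1}$$

**Definition 2.3.** A *state* $(X,W,\varphi)$ consists of a frame and a partial embedding whose image lies in $W$ and whose open nodes are mapped outside $X$. Its *waste* is $\operatorname{ex}(X,W)-|\operatorname{dom}\varphi|$.

We use the following convention for backtracking.

**Definition 2.4.** A *move* is a procedure that starts from a frame and *proposes* new frames, possibly with additional data. Each proposal is either *accepted*, which ends the move, or *rejected* by supplying an obstruction for the proposed frame. Instead of making a proposal, the move may *fail* by returning an obstruction for its starting frame.

To run two moves *in sequence*, we run the second from each proposal of the first. A failure of the second rejects that proposal, and an acceptance ends both moves. A sequence of moves is therefore a move, and it fails only when its first move fails.

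**Definition 2.5.** Let the vertices $v$ of a set $S$ have positive integer demands $k(v)$. An *assignment of $S$ outside $W$* is a family of pairwise disjoint sets $M(v)\subseteq N[v]\setminus W$, for $v\in S$, with $|M(v)|\le k(v)$. It is *complete* if equality holds for all $v$.

The next lemma is the augmenting-path proof of Hall's theorem.

**Lemma 2.6.** *Any assignment can be augmented in polynomial time to a maximum assignment that uses all previously used vertices. If the latter is not complete, we also obtain a set $Z\subseteq S$ such that every vertex of $N[Z]\setminus W$ is assigned to a member of $Z$, and $|N[Z]\setminus W|<\sum_{v\in Z}k(v)$.*

Let $M$ be a complete assignment of $S$ outside $W$. To *grow* a tree contained in $W$ *along* $M$, repeatedly attach $M(u)$ as the set of children of a leaf $u\in S$. Each vertex outside $W$ lies in at most one set $M(u)$, and vertices of $W$ lie in none. Tracing parents backwards shows that no vertex is reached twice. Thus disjoint trees in $W$ grow into disjoint subtrees of $G$, whose new vertices lie outside $W$.

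**Definition 2.7.** A *$d$-tree* is a rooted subtree of $G$ in which every non-leaf has exactly $d$ children. Let $F$ be a disjoint union of $d$-trees. The *shadow* in $F$ of a set $O\subseteq V$ is the smallest set $D$ that contains $O\cap V(F)$ and every vertex of $F$ with at least two children in $D$.

A non-leaf outside $D$ has at least $d-1$ children outside $D$.

**Lemma 2.8.** *If $|O|<2^r$, then its shadow $D$ has fewer than $2^{r+1}$ vertices, and every vertex of $D$ has a descendant in $O$ at distance less than $r$.*

*Proof.* In the forest induced by $D$, every vertex outside $O$ has at least two children. Hence $|D\setminus O|\le|O|$. By induction on $j$, a vertex of $D$ with no descendant in $O$ at distance less than $j$ has at least $2^j$ descendants in $O$. Take $j=r$. ∎

We fix the following parameters:
$$h=\lceil\log_2(2(d+2)n)\rceil+2,\qquad b=dh,\qquad r=\lfloor\log_2(41db)\rfloor+1,\qquad g=hd^{\,r+2},$$
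$$q=42g(2d)^{r+1},\qquad p=\lceil q\ln n\rceil,\qquad J=\lceil24\ln n\rceil+1,\qquad \Lambda=200Jpg,\qquad \eta=\frac{n}{100Jp}.$$

A node $t$ is *small* if $|T_t|<\Lambda$, and *large* otherwise. The number $\omega$ of large open nodes is at most $n/\Lambda$, so

$$\omega g\le\eta/2\le n/200. \tag{2}$$

**Definition 2.9.** A *reserve system* for a frame $(X,W)$ and a partial embedding $\varphi$ consists of a $d$-tree $F_t\subseteq W$ rooted at $\varphi(t)$ for each large open node $t$. These trees are pairwise disjoint, meet the image of $\varphi$ only in their roots, and have no leaf in $X$.

**Definition 2.10.** Let $t$ be an open node with a *list* $P_t\subseteq V$. An extension $\varphi'$ *serves* $t$ if $Q_t\subseteq\operatorname{dom}\varphi'$, or if some node $s\ne t$ of $Q_t$ has $\varphi'(s)\notin P_t$. If only the second alternative holds, we fix such a node $s$ and call $\varphi'(s)$ the *marker* of $t$.

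**Definition 2.11.** Let $\psi$ extend $\varphi$. An open node of $\psi$ is *trapped* by a set $X^*$, relative to $\varphi$, if all its ancestors outside $\operatorname{dom}\varphi$ are mapped into $X^*$.

## 3. Algorithm

### 3.1. Assign

The basic move starts from a frame $(X,W)$. Its inputs are $\kappa\in\{d-1,d\}$, a set $A\subseteq W\setminus X$ with demands $k(v)\le\kappa$, and a set $P\subseteq V$. Vertices outside $A$ have demand $\kappa$. The move finds new children for $A$ and for all vertices that it adds to $X$. Unless stated otherwise, $\kappa=d$, all demands are $d$, and $P=\emptyset$.

**Assign**

1. Compute a maximum assignment $M$ of $A$ outside $W$. If it is not complete, fail with the set given by Lemma 2.6. Otherwise let $X':=X$, and let $W'$ consist of $W$, $P$ and the vertices used by $M$.
2. Propose $(X',W',M)$. Suppose that it is rejected with $Y$.
3. Compute a maximum assignment $M_0$ of $Y\setminus A$ outside $W'$. If it is complete, add it to $M$, absorb $Y$ into $(X',W')$, and go to line 2.
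4. Otherwise let $Z$ be given by Lemma 2.6. Add $Z$ to $X'$, and add the restriction of $M_0$ to $Z$ to $M$. Augment $M$ to a maximum assignment of $A\cup(X'\setminus X)$ outside $W$.
5. If $M$ is not complete, fail with the set given by Lemma 2.6. Otherwise add the vertices used by $M$ to $W'$ and go to line 2.

To *route* an open node $t$ along a proposal, repeat the following while possible: take an open descendant of $t$ whose image $u$ lies in $A\cup(X'\setminus X)$, and map its children to distinct vertices of $M(u)$.

### 3.2. FindCandidate

This subroutine starts from a frame, a reserve tree $F_t$ and a list $P_t$. It finds a short path that leaves $P_t$ and has many spare descendants. It runs a sequence of $r+3$ moves, and grows a working copy $F$ of $F_t$ along each proposed assignment.

**FindCandidate**

1. Run Assign with $A=\emptyset$ and $P=P_t$.
2. Let $u$ be a leaf of $F$ of least depth. Run Assign with $A=\{u\}$, and choose a child $v$ of $u$. The path in $F$ from the root to $v$ is the *spine*.
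3. Repeat $r+1$ times: run Assign with $A$ the set of leaves of $F$ at distance at most $r$ from the spine.
4. Accept. Delete the vertices of $F$ that are not in $F_t$ and have distance more than $r+1$ from the spine. Return the resulting tree $F_t^+$.

### 3.3. Jump

This move serves many open nodes at once. It starts from a frame $(X,W)$, a partial embedding $\varphi$ with image in $W$ and no small open node, and a reserve system with no leaf at depth less than $r$. It is also given a set $\mathcal A$ of *active* open nodes with lists. Lines 1–2 find disjoint candidates using a temporary frame, which is then discarded.

**Jump**

1. Set $(X^\circ,W^\circ):=(X,W)$ and $\mathcal C:=\emptyset$.
2. While some $t\in\mathcal A\setminus\mathcal C$ has no leaf of $F_t$ in $X^\circ$, run FindCandidate for $t$ from $(X^\circ,W^\circ)$.
   - If it returns $F_t^+$, add $t$ to $\mathcal C$ and $V(F_t^+)$ to $W^\circ$.
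   - If it fails, absorb the obstruction into $(X^\circ,W^\circ)$. If now $|X^\circ\setminus X|>20g|\mathcal C|$, fail with $X^\circ\setminus X$.
3. Let $B$ be the set of children of spine vertices in the trees $F_t^+$, for $t\in\mathcal C$. Set $(X',W'):=(X,W\cup B)$.
4. Let $Y:=X'\setminus X$. If $|Y|>20b|\mathcal C|$, fail with $Y$. Compute a maximum assignment $M$ of $Y$ outside $W$, with demands $d$. If it is not complete, fail with the set given by Lemma 2.6.
5. Extend $\varphi$ to $\varphi'$ by Lemma 5.1.
6. Run Assign from $(X',W')$ with $A=\emptyset$. For each of its proposals, route all open nodes of $\varphi'$ and propose the resulting state. If Assign fails, absorb its obstruction into $(X',W')$ and go to line 4.

### 3.4. Phase

A phase starts from a state and a set of active open nodes with lists. It is the following sequence of moves.

**Phase**

1. Give each large open node $t$ the one-vertex reserve tree $\varphi(t)$.
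2. Repeat $\Lambda$ times: run Assign with $A$ the set of images of the small open nodes, each with its number of children as demand. Route the small open nodes and grow the reserve trees.
3. Repeat $r$ times: run Assign with $A$ the set of leaves of reserve trees at depth less than $r$, and grow the reserve trees.
4. Run Jump with the large active nodes.

### 3.5. Family

Given a state $\sigma=(X,W,\varphi)$ and an integer $j\ge0$, this subroutine returns a family of extensions of $\varphi$, or fails with an obstruction for $(X,W)$.

**Family$(\sigma,j)$**

1. If $j=0$, return $\{\varphi\}$.
2. Set $\mathcal F:=\emptyset$, and $P_t:=\emptyset$ for every open node $t$ of $\varphi$.
3. Perform $\lceil3n/5\rceil$ *rounds*, each as follows.
   - Run a sequence of $p$ phases from $\sigma$. In each phase, for every open node $t$ of $\varphi$ that has not yet been served in this round, the current open node on $Q_t$ is active and has list $P_t$.
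   - For each proposal $\sigma'$ of the last phase, call Family$(\sigma',j-1)$. If this call fails, reject $\sigma'$ with its obstruction. Otherwise accept $\sigma'$, add the returned embeddings to $\mathcal F$, and add the marker of each $t$ in $\sigma'$, if there is one, to $P_t$.
   - If the sequence of phases fails, fail with its obstruction.
4. Return $\mathcal F$.

### 3.6. Main Algorithm

The main algorithm keeps a committed embedding $\varphi_0$, which only grows, and the most recently computed family $\mathcal F$.

**FindTree**

1. Choose $v_0\in V$, set $(X,W):=(\emptyset,\{v_0\})$, and let $\varphi=\varphi_0$ map the root to $v_0$.
2. If $\varphi$ has no open node, return it. Otherwise choose an open node $t$.
3. Run Assign from $(X,W)$ with $\kappa=d-1$ and $A=\{\varphi(t)\}$, the demand being the number of children of $t$. For each proposal, route all open nodes to obtain a state $\sigma'=(X',W',\varphi')$, and call Family$(\sigma',J)$. Reject the proposal if this call fails, and accept it otherwise.
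4. If a proposal was accepted, store the returned family as $\mathcal F$. Let $\varphi_0$ be the restriction of $\varphi'$ to $\operatorname{dom}\varphi$ and the children of $t$, and add the images of these children to $W$.
5. If Assign failed, absorb its obstruction into $(X,W)$.
6. Choose $\psi\in\mathcal F$ with no open node trapped by $X$ relative to $\varphi_0$. Set $\varphi:=\varphi_0$. While $\varphi$ has an open node with image in $X$, map its children as in $\psi$. Go to line 2.

## 4. Proofs: Analysis

We first analyse Assign and FindCandidate.

**Lemma 4.1.** *Let $e=\operatorname{ex}(X,W)+|P|+\sum_{v\in A}k(v)$, and suppose that*
$$\frac{e}{1-\gamma}+|A|\le2n-2. \tag{3}$$
*Then Assign makes at most $2n$ proposals, and fails only with a $\kappa$-obstruction. In every proposal, $(X',W')$ is a frame of excess at most $e$, with $X\subseteq X'$ and $W\cup P\subseteq W'$. Moreover, $M$ is a complete assignment of $A\cup(X'\setminus X)$ outside $W$ that uses only vertices of $W'$.*

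*Proof.* The assertions about proposals hold after line 1. They are preserved in line 3, because $M_0$ uses only vertices of $N[Y]\setminus W'$ and $Y$ is an obstruction.

Consider line 4. The set $Z\subseteq Y$ is a $\kappa$-obstruction for the frame just proposed. Applying (1) to the frame obtained by absorbing it shows that the enlarged set $X'$ has size at most $e/(1-\gamma)$. Suppose that the augmented assignment is complete. It then uses all vertices used by the previous complete assignment, together with exactly $\kappa|Z|$ others. These others include $N[Z]\setminus W'$, which $M_0$ assigned to $Z$. Line 5 therefore produces a frame, and enlarges $W'$ by at most $\kappa|Z|$ vertices. The excess does not increase.

A set $Z'$ returned in line 1 or line 5 lies in $A\cup(X'\setminus X)$ and satisfies $|N[Z']\setminus W|<\kappa|Z'|$. By (1) and (3), $|X\cup Z'|\le2n-2$. Hence $Z'$ is a $\kappa$-obstruction for $(X,W)$. Finally, $X'$ grows after every rejection. ∎

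Newly attached vertices lie outside $W$, and hence outside $X$. It follows that a $d$-tree with no leaf in $X$ has no leaf in $X'$ after it is grown along a proposal. Similarly, routing a node whose image lies outside $X$ leaves all its open descendants mapped outside $X'$.

**Lemma 4.2.** *Suppose that FindCandidate starts from a frame $(X,W)$ of excess at most $1.01n$, that $F_t\subseteq W$ has no leaf in $X$, and that $|P_t|\le0.6n$. Then it either fails with a $d$-obstruction, or returns a $d$-tree $F_t^+\supseteq F_t$ such that:*

1. *the spine has between $2$ and $h$ vertices, and its last vertex is not in $P_t$;*
2. *every leaf is at distance more than $r$ from the spine;*
3. *$F_t^+$ has at most $g$ vertices outside $F_t$, and none of them lies in $W$.*

*Proof.* After line 1 the excess is at most $1.61n$. The current frame $(X',W')$ thus has $|W'|\le2(d+2)n$. Since $F\subseteq W'$, the leaf $u$ has depth at most $h-2$. Its children are chosen outside $W'\supseteq P_t$. This proves the first property.

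Each repetition in line 3 increases the least distance from the spine to a leaf, until that distance exceeds $r$. The deletion in line 4 preserves this property and removes only complete sets of siblings. At most $h(d+\dots+d^{r+1})\le g$ non-root vertices lie within distance $r+1$ of the spine. This gives the other two properties.

The same count bounds the total demand in lines 2–3 by $g$, and $g\le n/200$ by (2). Every call of Assign therefore has $e\le1.62n$ and $|A|\le n/200$, so (3) holds. Lemma 4.1 gives the assertion about failure. ∎

## 5. Proofs: Serving the Active Nodes

The following lemma supplies line 5 of Jump. We use the notation of that move and put $m=|\mathcal C|$. By Lemma 4.2 and the updates of $W^\circ$, the trees $F_t^+$ are pairwise disjoint, and $V(F_t^+)\cap W=V(F_t)$. In particular, none of their leaves lies in $X$.

**Lemma 5.1.** *Suppose that line 5 of Jump is reached. In polynomial time we can find an extension $\varphi'$ of $\varphi$ such that $(X',W',\varphi')$ is a state and at least $m/(2(2d)^{r+1})$ nodes of $\mathcal C$ are served.*

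*Proof.* Call $t\in\mathcal C$ *sound* if $F_t^+$ has at most $40b$ vertices in $Y$. Since $|Y|\le20bm$, at least $m/2$ nodes are sound.

**Claim 5.2.** *For each sound $t$, we can extend $\varphi$ below $t$ inside $F_t^+\cap W'$ so that $t$ is served, all open descendants of $t$ are mapped outside $X'$, and the set $O_t$ of new images outside $W$ has fewer than $2^r$ elements.*

*Proof.* Map $Q_t$ along the spine until one of these two paths ends. Whenever a node of $Q_t$ is embedded, map its siblings to siblings of its image. This serves $t$ and uses at most $b$ new vertices, all in $B$.

Let $D$ be the shadow in $F_t^+$ of the set of its leaves in $Y$. There are at most $40b<2^r$ such leaves. Each open descendant of $t$ is now mapped to a child of a spine vertex, and such a vertex has no leaf at distance less than $r$ below it. By Lemma 2.8, these images lie outside $D$.

Suppose that an open descendant of $t$ has an image $x\in X'\setminus D$. Then $x$ is not a leaf, because leaves lie outside $X$ and the leaves in $Y$ belong to $D$. So $x$ has at least $d-1$ children outside $D$, and we map the children of the node to them. These vertices lie in $N[X']\subseteq W'$. Repeat until all open descendants are mapped outside $X'$.

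If a child of such a vertex $x$ lies outside $W$, then $x$ is a leaf of $F_t$ or lies outside $W$. In both cases $x\notin X$, so $x\in Y$. Hence $|O_t|\le b+40db\le41db<2^r$. □

The sets $O_t$ are pairwise disjoint. Grow all the original reserve trees along $M$, and call the resulting forest $F'$. It has no leaf in $X'$. For sound $t$, let $D_t$ be the shadow of $O_t$ in $F'$. Two distinct sound nodes $t,t'$ *conflict* if some vertex of $F'$ has a child in $D_t$ and a child in $D_{t'}$.

**Claim 5.3.** *Each sound node conflicts with fewer than $(2d)^{r+1}$ others.*

*Proof.* By Lemma 2.8, fewer than $2^{r+1}$ vertices have a child in $D_t$. If such a vertex $x$ has a child in $D_{t'}$, then $O_{t'}$ contains a descendant of $x$ at distance at most $r$. There are fewer than $d^{r+1}$ such descendants, and each lies in at most one set $O_{t'}$. □

Greedily choose a conflict-free set $\mathcal I$ of at least $m/(2(2d)^{r+1})$ sound nodes. For every $t\in\mathcal I$, use the extension from Claim 5.2. It remains to deal with the other open nodes.

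Put $D^*=\bigcup_{t\in\mathcal I}D_t$. If a vertex has two children in $D^*$, then they lie in the same set $D_t$, since there are no conflicts. The vertex itself then lies in $D_t$. Thus every non-leaf of $F'$ outside $D^*$ has at least $d-1$ children outside $D^*$.

No root of $F'$ lies in $D^*$. Indeed, the vertices at depth less than $r$ belong to the original reserve trees and hence to $W$. They are not in any $O_t$, so Lemma 2.8 applies.

Now let $s\notin\mathcal I$ be an open node of $\varphi$. While an open descendant of $s$ has its image in $X'$, that image is a non-leaf of $F'$ outside $D^*$. Map the children of this descendant to children of its image outside $D^*$. All these vertices lie in $N[X']\subseteq W'$.

The resulting map $\varphi'$ is injective. Within $W$, the extension below each open node uses only its own reserve tree. Outside $W$, the nodes of $\mathcal I$ use the disjoint sets $O_t$, while the other nodes use disjoint trees of $F'$ and avoid $D^*$, which contains every $O_t\cap V(F')$ with $t\in\mathcal I$. All open nodes of $\varphi'$ are mapped outside $X'$, as required. ∎

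**Lemma 5.4.** *Suppose that Phase starts from a state of waste $w\le n/100-\eta$, and that all lists have size at most $0.6n$. Then it is a move. Each proposal is a state of waste at most $w+\eta$ that extends the starting embedding and serves at least a $1/q$ fraction of the active nodes.*

*Proof.* In each repetition of line 2, the domain of the embedding grows by at least the total demand. By Lemma 4.1, the waste does not increase. The largest subtree of a small open node becomes smaller each time. After $\Lambda$ repetitions no small open node remains, and all small active nodes have been served.

In line 3 the total demand is at most $\omega d^{r+1}\le\eta/2$, and afterwards no reserve tree has a leaf at depth less than $r$. All calls of Assign in these two lines have $e\le1.01n$ and $|A|\le n/2$, so (3) holds. The reserve trees form a reserve system throughout.

Thus Jump starts from a frame $(X,W)$ of excess at most $1.01n-\eta/2$. Each candidate adds at most $g$ vertices to $W^\circ$. By (2), the temporary frame always has excess at most $1.01n$, so Lemma 4.2 applies. All sets absorbed into this frame are $d$-obstructions. For $Y^\circ=X^\circ\setminus X$ we therefore have
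$$|N[Y^\circ]\setminus W|\le|W^\circ\setminus W|\le g|\mathcal C|+d|Y^\circ|.$$
If $|Y^\circ|>20g|\mathcal C|$, the right side is less than $(d+\gamma)|Y^\circ|$. A failure in line 2 of Jump thus returns an obstruction for $(X,W)$.

Suppose that line 2 ends normally. Every active node outside $\mathcal C$ then has a leaf of its reserve tree in $Y^\circ$. These trees are disjoint, so
$$|\mathcal A|\le m+20gm\le21gm. \tag{4}$$

Next, $|B|\le bm\le\eta/2$. The frame $(X',W')$ therefore has excess at most $\operatorname{ex}(X,W)+\eta/2\le1.01n$, and Lemma 4.1 applies in line 6. Only $d$-obstructions are absorbed into this frame, so
$$|N[Y]\setminus W|\le bm+d|Y|.$$
If $|Y|>20bm$, then $Y$ is an obstruction for $(X,W)$. The other set that line 4 may return is a subset of $Y$, and is a $d$-obstruction for $(X,W)$ by Lemma 2.6.

Every proposal of Jump is a state, by Lemmas 5.1 and 4.1, and its waste is at most $w+\eta$. By Lemma 5.1 and (4), it serves at least $|\mathcal A|/(42g(2d)^{r+1})=|\mathcal A|/q$ nodes of $\mathcal A$. ∎

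## 6. Proofs: The Embedding

For a set $R$ of nodes, define its *weight* by $\mu(R)=\sum_{t\in R}|T_t|^2$.

**Lemma 6.1.** *Let $0\le j\le J$, and let $\sigma=(X,W,\varphi)$ be a state of waste at most $(J-j)p\eta$. Then Family$(\sigma,j)$ either fails with an obstruction for $(X,W)$, or returns a family $\mathcal F$ of extensions of $\varphi$ with the following property.*

*For every $X^*\subseteq V$ with $|X^*|\le n/2$ and every set $R$ of open nodes of $\varphi$, there is $\psi\in\mathcal F$ whose open nodes that descend from $R$ and are trapped by $X^*$ relative to $\varphi$ have total weight at most $(11/12)^j\mu(R)$.*

*Proof.* We use induction on $j$. The case $j=0$ is immediate, so let $j\ge1$.

Each list gains at most one vertex per round, so it has at most $0.6n$ vertices whenever it is used. Since $Jp\eta=n/100$, Lemma 5.4 applies to all $p$ phases of a round. Each final proposal has waste at most $(J-j+1)p\eta$, and the induction hypothesis applies to it. In particular, any failure returns an obstruction for $(X,W)$.

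If $t$ has not been served, then $Q_t$ contains exactly one open node, and serving that node serves $t$. After $p$ phases, at most $(n/2)(1-1/q)^p<1$ nodes remain unserved. So every open node of $\varphi$ is served in every round.

Suppose that all rounds succeed, and fix $X^*$ and $R$. Call a round *bad* for $t$ if $t$ has a marker in that round and the marker lies in $X^*$. Otherwise call it *good* for $t$. The markers of $t$ in different rounds are distinct, because each avoids the current list. Hence at most $n/2$ rounds are bad for $t$, which is at most a $5/6$ fraction of all rounds. By averaging, some round is good for a subset of $R$ of weight at least $\mu(R)/6$.

Let $\varphi'$ be the embedding accepted in that round. Let $R'$ be the set of its open nodes that descend from $R$ and are trapped by $X^*$ relative to $\varphi$. The nodes of $R'$ below a given $t\in R$ have disjoint subtrees, so their weight is at most $|T_t|^2$. If the round is good for $t$, then none of them lies on $Q_t$. Each then has a subtree of size at most $|T_t|/2$, and their weight is at most $|T_t|^2/2$. It follows that $\mu(R')\le(11/12)\mu(R)$.

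Apply the induction hypothesis to $\varphi'$ and $R'$, obtaining $\psi$. An open node of $\psi$ that descends from $R$ and is trapped relative to $\varphi$ must descend from $R'$ and be trapped relative to $\varphi'$. This proves the lemma. ∎

The set of all open nodes has weight at most $n^2$, and $(11/12)^Jn^2<1$. Thus, when $j=J$, for every set $X^*$ of size at most $n/2$ some member of $\mathcal F$ has no trapped open node.

**Correctness of Theorem 1.2.** We show that, whenever line 2 of FindTree is reached, $(X,W,\varphi)$ is a state, $\varphi$ extends $\varphi_0$, and
$$|W|\le|\operatorname{dom}\varphi_0|+(d-1)|X|. \tag{5}$$

This holds initially. By (5), the state has waste at most $0$. So (3) holds in line 3, each state $\sigma'$ has waste at most $0$, and Lemma 6.1 applies to it.

Line 4 preserves (5), since $\operatorname{dom}\varphi_0$ gains at least as many nodes as $W$ gains vertices. Line 5 preserves (5), since the absorbed set is a $(d-1)$-obstruction by Lemma 4.1. Combining (5) with (E) gives
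$$|X|\le|\operatorname{dom}\varphi_0|/2\le n/2.$$
In the first iteration this forces $X=\emptyset$, so that iteration executes line 4. Hence $\mathcal F$ is always defined in line 6.

Let $\varphi'$ be the accepted embedding from which $\mathcal F$ was computed. By Lemma 6.1, some $\psi\in\mathcal F$ has no open node trapped by the current set $X$ relative to $\varphi'$. As $\varphi'$ extends $\varphi_0$, the same holds relative to $\varphi_0$. So the choice in line 6 is possible.

Suppose that line 6 meets an open node $s$ with image in $X$. All ancestors of $s$ outside $\operatorname{dom}\varphi_0$ are then mapped into $X$. Since $s$ is not a trapped open node of $\psi$, its children lie in $\operatorname{dom}\psi$. Their images lie in $N[X]\subseteq W$. The new $\varphi$ is a restriction of $\psi$, so it is injective, and $(X,W,\varphi)$ is again a state.

Every iteration enlarges $\operatorname{dom}\varphi_0$ or $X$. After at most $3n/2$ iterations, the algorithm therefore returns a partial embedding with no open node. This is a copy of $T$. ∎

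## 7. Proofs: Running Time

Assign makes at most $2n$ proposals, with polynomial time between them. FindCandidate therefore takes time $(2n)^{r+3}|G|^{O(1)}$. Jump calls it at most $3n$ times, since each call enlarges $\mathcal C$ or $X^\circ$. Each failure of Assign in line 6 of Jump enlarges $X'$, so Jump makes at most $(2n)^2$ proposals.

A phase thus makes at most $(2n)^{\Lambda+r+2}$ proposals. A call of Family has at most $n$ rounds of $p$ phases each, and the recursion has depth $J$. The returned family has at most $n^J$ members, which line 6 of FindTree can inspect one by one. The total running time is
$$(2n)^{O(Jp\Lambda)}\,|G|^{O(1)}.$$

Finally, $2^r\le82d^2h$ and $h=O(\log(dn))$. Hence
$$(2d)^r=(2^r)^{1+\log_2d}=(d\log n)^{O(\log d)}.$$
The parameters $g,q,p,J,\Lambda$ are all bounded by expressions of this form. This completes the proof of Theorem 1.2. ∎

## 8. Proofs: Polynomial Time

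We now prove Theorem 1.3. When sets of size $n^{1+\epsilon}$ expand, the family $\mathcal F$ can be replaced by a single tree of logarithmic depth at each open node.

We may assume that $d\le n$. Let $k$ be the least power of two with $k\ge\max\{2d,\,2^{1+6/\epsilon}\}$, and write $4k=2^a$. Let $H$ be the least integer with $(k/2)^{H-1}>n$. Then $H\ge2$, and since $8\le(k/2)^{\epsilon/2}$, we have $(4k)^H\le16k^2n^{1+\epsilon/2}$. Put
$$\Omega=d(1+\log_2n),\qquad K=n+2\Omega(4k)^H=O_\epsilon(d^3n^{1+\epsilon}).$$

In place of (E), assume that $|N[Y]|\ge(8k+1)|Y|$ whenever $|Y|\le K$. As before, we apply this only to computed sets. A violation gives the second outcome, because $k=O_\epsilon(d)$.

**Lemma 8.1.** *Let $N[X]\subseteq W$. Let each $s$ in a set $S\subseteq W\setminus X$ have an integer $0\le j(s)\le H$, where $\sum_sk^{j(s)}\le\Omega k^H$. In polynomial time we can find either*

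- *disjoint complete $k$-ary trees of depth $j(s)$ rooted at the vertices $s\in S$, whose other vertices lie outside $W$, or*
- *a set $Y\subseteq V\setminus X$ with $|Y|\le K-n$ and $|N[Y]\setminus W|<8k|Y|$.*

*Proof.* Each vertex $u$ has a *priority*, initially $0$, and *owns* at most $k$ vertices of $N[u]\setminus W$. Every vertex has at most one owner. Its *label* is the priority of its owner, or $0$ if it has none. Repeat the following.

(a) Suppose that a vertex $u$ of positive priority owns fewer than $k$ vertices. If some vertex of $N[u]\setminus W$ has a label less than the priority of $u$, then $u$ becomes its owner. If there is no such vertex, *promote* $u$ by increasing its priority by one.

(b) Otherwise, grow a tree from each $s\in S$ along the ownership relation, to depth at most $j(s)$. A vertex at depth $i$ in this tree has *height* $j(s)-i$. If each vertex in these trees has priority at least $a$ times its height, return the trees. If not, choose an offending vertex of least depth and raise its priority to $a$ times its height.

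Returned trees have the required form. Priorities and labels never decrease, and no vertex of $X$ receives a positive priority.

For $\lambda\ge1$, let $n_\lambda$ be the number of vertices of priority at least $\lambda$. Let $Y_\lambda$ be the set of vertices promoted so far from $\lambda$ to $\lambda+1$. At most $kn_\lambda$ vertices have label at least $\lambda$, and they include all of $N[Y_\lambda]\setminus W$. As soon as $|Y_\lambda|>n_\lambda/8$ for some $\lambda$, we stop and return $Y_\lambda$. It satisfies $|N[Y_\lambda]\setminus W|<8k|Y_\lambda|$.

Consider any earlier moment, and let $\rho_\lambda$ count the roots $s$ with $aj(s)\ge\lambda$. A vertex first reaches priority at least $\lambda$ by a promotion, or as one of these roots, or as a non-root in step (b). In the last case its label is at least $\lambda+a$, by the choice of least depth. Hence
$$n_\lambda\le\rho_\lambda+kn_{\lambda+a}+n_{\lambda-1}/8,$$
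where the last term is absent for $\lambda=1$.

Put $\Sigma=\sum_{\lambda\ge1}2^\lambda n_\lambda$. Multiplying by $2^\lambda$ and summing gives $\Sigma\le\sum_\lambda2^\lambda\rho_\lambda+\Sigma/4+\Sigma/4$. Therefore
$$\Sigma\le4\sum_s(4k)^{j(s)}\le4\Omega(4k)^H.$$
In particular $n_1\le K-n$. A promotion does not change $n_1$, so a returned set has the required size. Each step increases the sum of all priorities and labels, which is at most $(k+1)\Sigma$. The number of steps is therefore polynomial. ∎

**Proof of Theorem 1.3.** We maintain sets $X,W$ with $N[X]\subseteq W$ and a partial embedding $\varphi$ with image in $W$. Each open node $t$ has a tree $L_t$ of depth at most $H$, rooted at $\varphi(t)$, in which every non-leaf has $k$ children. These trees are disjoint and meet the image of $\varphi$ only in their roots. Define
$$\Phi(L_t)=\sum_{y\in X\text{ a leaf of }L_t}(k/2)^{-\operatorname{depth}(y)}.$$
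Initially $X=\emptyset$, $W=\{v_0\}$, the root is mapped to $v_0$, and its tree has one vertex. We alternate two operations.

*Repair.* The *core* of $L_t$ consists of its vertices whose proper ancestors all lie in $X$. It is contained in $W$. Apply Lemma 8.1 to the core vertices $s$ outside $X$, with $j(s)=H-\operatorname{depth}(s)$. If the lemma returns $Y$, add $Y$ to $X$ and $N[Y]$ to $W$, and try again with the same trees $L_t$. Otherwise replace each $L_t$ by its core with the new trees attached. Now every leaf outside $X$ has depth $H$.

*Advance.* Choose an open node $t$ with $|T_t|$ least. Map its children to children of $\varphi(t)$ in $L_t$ whose subtrees have $\Phi$-value at most $\Phi(L_t)$. Add these images to $W$, and let the new open nodes inherit the corresponding subtrees.

The choice in Advance processes $T$ depth first, with smaller subtrees first. Whenever an open sibling is left waiting, the size of the current subtree at least halves. So there are at most $\Omega$ open nodes. The core vertices outside $X$ form an antichain in each $L_t$, so each tree contributes at most $k^H$ to $\sum_sk^{j(s)}$. Lemma 8.1 is therefore applicable.

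We always have $|W|\le|\operatorname{dom}\varphi|+8k|X|$, with strict inequality if $X\ne\emptyset$. If $|X|\le n$ before an absorption, then $|X|\le K$ afterwards, and expansion gives $|X|<|\operatorname{dom}\varphi|\le n$. In particular, there are fewer than $n$ absorptions, and none occurs in the first repair.

After that repair, every leaf outside $X$ always has depth at least $H-1$. Absorbing $Y$ thus raises each value $\Phi(L_t)$ by at most $|Y|(k/2)^{-(H-1)}$. Replacing a tree in Repair creates no new leaf in $X$, and Advance does not increase the largest value of $\Phi$. Consequently
$$\Phi(L_t)\le|X|(k/2)^{-(H-1)}<1.$$

So in Advance the root of $L_t$ is not a leaf. The $\Phi$-values of its $k$ subtrees sum to $(k/2)\Phi(L_t)$, and hence at least $k/2\ge d$ of them are at most $\Phi(L_t)$. Advance is always possible, and after at most $n$ advances $T$ is embedded. ∎

## 9. Application: Red Trees or Blue Complete Bipartite Graphs

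A standard consequence of Theorem 1.1 is that the Ramsey number of a bounded-degree tree against $K_{n,n}$ is linear in $n$. An arbitrary colouring comes with no spectral information, but the second outcome of Theorem 1.2 is enough to make the usual argument algorithmic.

**Corollary 9.1.** *Fix $d\ge2$. Given an $n$-vertex tree $T$ of maximum degree at most $d$ and a red–blue colouring of the edges of the complete graph on $(3d+7)n$ vertices, we can find a red copy of $T$ or a blue copy of $K_{n,n}$ in time $2^{(\log n)^{O(1)}}$.*

*Proof.* Let $G_1$ be the red graph. Apply Theorem 1.2 to $G_i$. If it returns a set $X_i$ instead of a copy of $T$, obtain $G_{i+1}$ by deleting $X_i$ and its neighbours. This deletes fewer than $(d+2)|X_i|$ vertices.

Stop when the union of the sets $X_i$ first has at least $n$ vertices. It then has fewer than $3n$ vertices, so at least $(3d+7)n-3(d+2)n=n$ vertices remain. All edges between the union and the remaining vertices are blue. ∎

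## 10. Conclusion and Open Problems

### 10.1. Conclusion

For every fixed maximum degree, the tree guaranteed by the Friedman–Pippenger theorem can be found in deterministic quasi-polynomial time, with the original expansion factor and the original range of set sizes. Polynomial time suffices after a constant-factor loss in the expansion and a loss of $O_{d,\epsilon}(n^\epsilon)$ in the range. Neither algorithm assumes anything about the distribution of edges.

### 10.2. Open Problems

**Polynomial time.** Our backtracking has polylogarithmic depth, and each level may be repeated a linear number of times.

**Problem 10.1.** For fixed $d$, can the tree in Theorem 1.1 be found in polynomial time? Is this possible if all sets of size at most $Cn$ expand by a factor $Cd$, for a large constant $C$?

**Dependence on the degree.** The reserve trees have about $d^r$ vertices, and the proof has only one spare child per vertex. These features account for the dependence on $d$ in Theorem 1.2.

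**Problem 10.2.** Is there an algorithm for Theorem 1.1 with running time $2^{(\log n)^{O(1)}}|G|^{O(1)}$, where the implied constants do not depend on $d$?

## References

[1] A. Aggarwal, A. Bar-Noy, D. Coppersmith, R. Ramaswami, B. Schieber and M. Sudan. Efficient routing in optical networks. *J. ACM* 43, 1996.

[2] N. Alon, R. Yuster and U. Zwick. Color-coding. *J. ACM* 42, 1995.

[3] C. Annamalai. Finding perfect matchings in bipartite hypergraphs. *Combinatorica* 38, 2018.

[4] É. Bamas and L. Rohwedder. Better trees for Santa Claus. *Proc. STOC*, 2023.

[5] B. Bauwens and M. Zimand. Hall-type theorems for fast dynamic matching and applications. Preprint, 2022.

[6] D. P. Bertsekas. The auction algorithm: a distributed relaxation method for the assignment problem. *Ann. Oper. Res.* 14, 1988.

[7] D. Dellamonica Jr. and Y. Kohayakawa. An algorithmic Friedman–Pippenger theorem on tree embeddings and applications. *Electron. J. Combin.* 15, R127, 2008.

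[8] N. Draganić, M. Krivelevich and R. Nenadov. Rolling backwards can move you forward: on embedding problems in sparse expanders. arXiv:2007.08332.

[9] N. Draganić, R. Montgomery, D. Munhá Correia, A. Pokrovskiy and B. Sudakov. Hamiltonicity of expanders: optimal bounds and applications. Preprint, 2024.

[10] N. Draganić and R. Nenadov. Edge-disjoint paths in expanders: online with removals. arXiv:2310.13082.

[11] P. Erdős and J. L. Selfridge. On a combinatorial game. *J. Combin. Theory Ser. A* 14, 1973.

[12] J. Friedman and N. Pippenger. Expanding graphs contain all small trees. *Combinatorica* 7, 1987.

[13] A. Girão and E. Hurley. Embedding induced trees in sparse expanding graphs. arXiv:2406.04260.

[14] A. Graf and P. Haxell. Finding independent transversals efficiently. *Combin. Probab. Comput.* 29, 2020.

[15] A. Gupta, A. Kumar and C. Stein. Maintaining assignments online: matching, scheduling, and flows. *Proc. SODA*, 2014.

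[16] P. E. Haxell. Tree embeddings. *J. Graph Theory* 36, 2001.

[17] R. Montgomery. Spanning trees in random graphs. *Adv. Math.* 356, 2019.
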